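\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,eucal,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbO}{\boldsymbol{\Omega}}
\newcommand{\bbOl}{\bbO_{\mathrm{leaf}}}
\newcommand{\PSeg}{\cP_{\mathrm{Seg}}}
\newcommand{\AnMnd}{\mathrm{AnMnd}}
\newcommand{\AnEnd}{\mathrm{AnEnd}}
\newcommand{\Conc}{\mathrm{Conc}}
\newcommand{\LCat}{\widehat{\mathrm{Cat}}_\infty}
\newcommand{\iFin}{\iota\mathrm{Fin}}
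\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator*{\colim}{colim}

\title{$\infty$-Operads from Natural Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gepner, Haugseng and Kock that analytic monads are equivalent to dendroidal Segal spaces. The equivalence sends a dendroidal Segal space to the monad for its algebras, and an analytic monad to the multilinear natural operations on its algebras. The proof rests on the Yoneda lemma and one cofinality argument. It needs neither a general construction of free monads nor a nerve theorem.
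\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Each operation of an operad acts naturally on all of its algebras. Not every natural operation arises in this way: on commutative monoids we have $x\mapsto x^2$ and $(x,y)\mapsto x$ as well as $(x,y)\mapsto xy$. For algebras in spaces, however, the operations of the operad can be recognized, with all their homotopies:
\begin{center}
\emph{they are the natural operations that use each variable exactly once.}
\end{center}
In this paper we turn this principle into a proof of the main theorem of \cite{GHK}.

\begin{thm*}[Gepner--Haugseng--Kock]
Let $\AnMnd$ be the $\infty$-category of analytic monads on the slices $\cS_{/I}$, where $I$ ranges over all spaces, and cartesian morphisms. The free monads on trees span a full subcategory equivalent to the dendroidal category $\bbO$. The resulting nerve
\[ N\colon \AnMnd\to\cP(\bbO) \]
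is an equivalence onto the full subcategory $\PSeg(\bbO)$ of dendroidal Segal spaces.
\end{thm*}

The original proof works with free \emph{operads}. It constructs free monads by means of initial algebras, shows that analytic monads are monadic over analytic endofunctors as the colours vary, identifies the latter with presheaves, computes all free analytic monads in terms of trees, and then verifies the hypotheses of a nerve theorem. We work with free \emph{algebras} instead. A free algebra is built in a single step, by grafting one layer of corollas, and this calculation lets us omit each of the five steps just listed.

\subsection{Overview of Results}

\subsubsection*{Natural Operations}
In \S\ref{sec:ops} we regard a monad as a forgetful functor, and define its multilinear operations. The cartesianness conditions in the definition of $\AnMnd$ turn out to say that multilinear operations include the identities, are closed under composition, and are preserved by morphisms (Proposition~\ref{propn:dictionary}).

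\subsubsection*{Algebras for Dendroidal Spaces}
In \S\ref{sec:alg} we attach to every presheaf $X$ on $\bbO$ an $\infty$-category of algebras, with a forgetful functor $U_X$. This construction takes colimits of presheaves to limits of $\infty$-categories. If $X$ is Segal, we compute the free algebras (Proposition~\ref{propn:free}). The formula shows that $U_X$ is an analytic monad whose multilinear operations are the corollas of $X$.

\subsubsection*{The Comparison}
In \S\ref{sec:comp} we write $X$ as a colimit of trees, and deduce that $X\mapsto U_X$ is left adjoint to $N$. The unit is invertible by the formula for free algebras, and $N$ is conservative, so the adjunction is an equivalence (Theorem~\ref{thm:main}).

\subsection{Related Work}

\subsubsection*{Comparison Theorems}
The proof in \cite{GHK} extends Kock's treatment of trees and polynomial monads in sets \cite{Kock}, and ends with the nerve argument of Weber and Berger--Melli\`es--Weber \cite{BMW}. Chu and Haugseng \cite{CH} have since put that last step in a general framework. Closest in spirit to our proof is Haugseng's comparison \cite{HLaw} of analytic monads with a pinned version of Lurie's $\infty$-operads. It also sends an operad to the monad for its algebras, but passes through Lawvere theories and operads over spans of finite sets. To reach trees from there one needs a further comparison, such as that of Hinich and Moerdijk \cite{HM}, who likewise study operads through their algebras. We use none of these results.

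\subsubsection*{Sources of the Method}
The adjunction between algebras and natural operations is Lawvere's adjunction between semantics and structure \cite{Lawvere}; for ordinary operads see Drummond-Cole, Hirsh and Lejay \cite{DHL}. Our multilinear operations correspond to the generic elements of Joyal \cite{Joyal} and Weber \cite{Weber}. The idea of locating an operad inside its Lawvere theory appears in \cite{SZ} and \cite{HLaw}. Lemma~\ref{lem:analytic} is a form of Joyal's description of analytic functors, which was extended to spaces in \cite{GHK}; we include a proof. Our algebras are the dendroidal left fibrations of Heuts \cite{Heuts}, in the version for dendroidal spaces of Boavida de Brito and Moerdijk \cite{BdBM}, and the formula for free algebras is the expected one (compare \cite[\S 3.1.3]{HA}). What we contribute is the direct route from these ideas to the theorem.

\subsection{Conventions}\label{subsec:conv}
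We write $\cS$ for the $\infty$-category of spaces, $\cP(\mathcal C)$ for presheaves of spaces on $\mathcal C$, $\iFin$ for the groupoid of finite sets, and $1$ for a terminal object. We identify $\cS_{/I}$ with $\cS^I=\Fun(I,\cS)$. The functor $\colim\colon\cS^I\to\cS$ then takes total spaces, so it preserves colimits and weakly contractible limits. Besides the basic theory of adjunctions, cofinality and Kan extensions, we use the following facts.
\begin{enumerate}[(A)]
\item For small $\mathcal C$, colimits in $\cP(\mathcal C)$ are stable under pullback, and $X\mapsto\cP(\mathcal C)_{/X}$ takes colimits to limits \cite[Theorem 6.1.3.9]{HTT}.
\item A functor $\cS^I\to\cS$ that preserves limits and sifted colimits is corepresented by a retract of a finite coproduct of representables \cite[Propositions 5.5.2.7 and 5.5.8.25]{HTT}.
\item A conservative right adjoint is monadic if its source has geometric realizations and it preserves them. A functor between the sources of two such right adjoints, over a common target, is an equivalence if the induced transformation of monads is invertible \cite[Theorem 4.7.3.5 and Corollary 4.7.3.16]{HA}.
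\item Passing to algebras identifies the $\infty$-category of monads and lax morphisms with the full subcategory of $\Fun(\Delta^1,\LCat)$ on the monadic right adjoints. The lax morphism belonging to a commutative square is obtained from its mate \cite[Corollary 5.7]{HLax}.
\end{enumerate}
Fact (D) is also an input to \cite{GHK}. We need it only to recognize our definition of $\AnMnd$ as the one given there.

\section{Natural Operations}\label{sec:ops}

\subsection{Analytic Functors}
We begin by expanding an analytic functor into monomials.

\begin{defn}
A functor $\cS^I\to\cS^J$ is \emph{analytic} if it preserves sifted colimits and weakly contractible limits. A natural transformation is \emph{cartesian} if its naturality squares are pullbacks. Both properties can be tested at each point of $J$. We write $\Cart(G,H)\subseteq\Map(G,H)$ for the union of the components consisting of cartesian transformations.
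\end{defn}

\begin{notation}
A \emph{family} in a space $I$ is a map $c\colon K\to I$ from a finite set. The families and their equivalences in $\cS_{/I}$ form a space $\Fam(I)\simeq\colim_{K\in\iFin}I^K$. A family $c$ corepresents the functor
\[ \pi_c\colon\cS^I\to\cS,\qquad \pi_c(A)=\prod_{k\in K}A(c_k). \]
In particular, $\pi_d$ is evaluation at $d$ when $d$ is a point of $I$.
\end{notation}

\begin{remark}\label{rmk:cover}
For $G\colon\cS^I\to\cS$ and $b\in G(1)$, let $G_b(A)$ be the fibre of $G(A)\to G(1)$ at $b$. Then $G\simeq\colim_{b\in G(1)}G_b$. By the pasting law for pullbacks, $\alpha\colon G\to H$ is cartesian if and only if $G_b\to H_{\alpha(b)}$ is an equivalence for every $b$.

Say that a collection of cartesian transformations $\kappa\colon G'\to G$, with varying sources, \emph{covers} $G$ if the maps $G'(1)\to G(1)$ jointly reach every component. In that case $\alpha$ is cartesian if and only if every $\alpha\kappa$ is.
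\end{remark}

\begin{lemma}\label{lem:analytic}
Let $H\colon\cS^I\to\cS$ be a functor.
\begin{enumerate}[(i)]
\item $H$ is analytic if and only if $H\simeq\colim_{b\in B}\pi_{a(b)}$ for some map of spaces $a\colon B\to\Fam(I)$.
\item In that case the coprojections $\pi_{a(b)}\to H$ are cartesian and cover $H$. They identify the fibre of $a$ at $c$ with $\Cart(\pi_c,H)$.
\item If $H$ is analytic and a cartesian transformation $\alpha\colon G\to H$ induces equivalences $\Cart(\pi_c,G)\to\Cart(\pi_c,H)$ for all $c$, then $\alpha$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functors $\pi_c$ and $\colim\colon\cS^B\to\cS$ are analytic, which gives one implication. Conversely, if $H$ is analytic, then each $H_b$ is analytic and preserves the terminal object. Since products are wide pullbacks over $1$, it preserves all limits. By (B) it is corepresented by an object of $\cS_{/I}$ whose total space is a retract of a finite set, that is, by a family. By the Yoneda lemma the diagram $b\mapsto H_b$ therefore lifts to a map $a\colon H(1)\to\Fam(I)$.

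(ii) Since $\pi_c(1)\simeq 1$, we have $H(1)\simeq B$, and the coprojection at $b$ is the map from the fibre $H_b$. This gives the first claim. Next, for any functor $G$, the fibre of
\[ \Cart(\pi_c,G)\to G(1) \]
at $b$ is the space of equivalences $\pi_c\simeq G_b$. For $G=H$ this is, by the Yoneda lemma, the space of paths from $a(b)$ to $c$. So $a^{-1}(c)\to\Cart(\pi_c,H)$ is an equivalence on each fibre over $B$.

(iii) The same description of the fibres shows that $\Cart(\pi_c,G)\to\Cart(\pi_c,H)$ is the base change of $G(1)\to H(1)$ along $\Cart(\pi_c,H)\to H(1)$. By (ii), the latter maps jointly reach every component. Hence $G(1)\to H(1)$ is an equivalence, and so is the cartesian transformation $\alpha$.
\end{proof}

\subsection{Monads as Forgetful Functors}
It will be convenient to place analytic monads in a larger $\infty$-category, where colimits are easy to recognize.

\begin{defn}
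Let $\Conc$ be the opposite of the pullback $\cS^{\op}\times_{\LCat}\Fun(\Delta^1,\LCat)$, formed using $I\mapsto\cS^I$ and the target functor. An object is a space $I$ of \emph{colours} with a functor $U\colon\mathcal A\to\cS^I$. A morphism $g\colon U\to V$ is a map of colours $f\colon I\to J$ with a commutative square
\[
\begin{tikzcd}
\mathcal A\arrow[swap]{d}{U} & \mathcal B\arrow[swap]{l}{\Phi}\arrow{d}{V}\\
\cS^I & \cS^J.\arrow{l}{f^*}
\end{tikzcd}
\]
\end{defn}

Suppose $U$ and $V$ are monadic, with left adjoints $F$, $F'$, units $\nu$, $\nu'$, and monads $T=UF$, $T'=VF'$. The mate of the square is the transformation $\psi\colon Ff^*\to\Phi F'$ determined by $U\psi\circ\nu f^*\simeq f^*\nu'$. We put
\[ \phi:=U\psi\colon Tf^*\to f^*T'. \]

\begin{defn}
The morphism $g$ is \emph{cartesian} if $\phi$ is. A monad on $\cS^I$ is \emph{analytic} if it is analytic as a functor and has cartesian unit and multiplication. We let $\AnMnd\subseteq\Conc$ be the subcategory consisting of the monadic functors with analytic monad and the cartesian morphisms between them. We also refer to its objects as analytic monads.
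\end{defn}

In \cite[\S 5.1]{GHK} a morphism of analytic monads is a map $f$ together with a lax morphism of monads over $f^*$ whose transformation $Tf^*\to f^*T'$ is cartesian. By (D), this gives the same $\infty$-category.

\subsection{Multilinear Operations}
We now restate the cartesianness conditions in terms of operations.

\begin{defn}
Let $U\in\Conc$ have colours $I$, and let $c\in\Fam(I)$ and $d\in I$. The space of \emph{natural operations} with inputs $c$ and output $d$ is
\[ \Op_U(c;d):=\Map(\pi_cU,\pi_dU). \]
Given such an operation $\theta$ and operations $\theta_k$ with outputs $c_k$, their \emph{composite} is $\theta\circ\prod_k\theta_k$. A morphism $g=(f,\Phi)\colon U\to V$ induces maps
\[ g_*\colon\Op_U(c;d)\to\Op_V(fc;fd),\qquad\theta\mapsto\theta\Phi, \]
which preserve identities and composites.
\end{defn}

\begin{defn}
If $U$ is monadic, the adjunction $F\dashv U$ gives an equivalence
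\[ \Op_U(c;d)\simeq\Map(\pi_c,\pi_dT),\qquad\theta\mapsto\theta^\flat:=\theta F\circ\pi_c\nu. \]
We call $\theta$ \emph{multilinear} if $\theta^\flat$ is cartesian. The multilinear operations form a subspace $\Mul_U(c;d)\simeq\Cart(\pi_c,\pi_dT)$.
\end{defn}

\begin{propn}\label{propn:dictionary}
Let $U$ be monadic, and suppose that $T$ is analytic as a functor.
\begin{enumerate}[(i)]
\item A morphism $g\colon U\to V$ to a monadic functor is cartesian if and only if $g_*$ preserves multilinear operations.
\item $T$ is an analytic monad if and only if the multilinear operations include the identities and are closed under composition.
\item A morphism $g\colon U\to V$ in $\AnMnd$ is an equivalence if it induces equivalences on colours and on all spaces of multilinear operations.
\end{enumerate}
\end{propn}

\begin{proof}
(i) Naturality of an operation $\theta$ with respect to $\psi$ gives
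\begin{equation}\label{eq:push}
\pi_d\phi\circ\theta^\flat f^*\simeq\theta\Phi F'\circ\pi_c(U\psi\circ\nu f^*)\simeq(g_*\theta)^\flat,
\end{equation}
naturally in $\theta$. As $\theta$ runs through the multilinear operations with output $d$, the transformations $\theta^\flat f^*$ are cartesian. They cover $\pi_dTf^*$ by Lemma~\ref{lem:analytic}(ii), because $f^*1\simeq1$. Now apply Remark~\ref{rmk:cover}.

(ii) The identity of $\pi_dU$ corresponds to $\pi_d\nu$. So $\nu$ is cartesian exactly when the identities are multilinear.

To treat the multiplication $\mu$, take $\theta\in\Mul_U(c;d)$ and $\theta_k\in\Mul_U(c^k;c_k)$, and form
\[ \kappa\colon\prod_k\pi_{c^k}\xrightarrow{\ \prod_k\theta_k^\flat\ }\pi_cT\xrightarrow{\ \theta^\flat T\ }\pi_dTT. \]
Both factors are cartesian. These transformations $\kappa$ cover $\pi_dTT$. Indeed, by Lemma~\ref{lem:analytic} any point of $\pi_dT(T1)$ is the image of a point $(z_k)\in\pi_c(T1)$ under some $\theta^\flat$, and each $z_k$ is in the image of some $\theta_k^\flat$.

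Naturality of $\theta$ with respect to the counit gives $\pi_d\mu\circ\theta^\flat T\simeq\theta F\circ\pi_c(\mu\circ\nu T)\simeq\theta F$. Therefore
\[ \pi_d\mu\circ\kappa\simeq\Big(\theta\circ\prod_k\theta_k\Big)^\flat. \]
By Remark~\ref{rmk:cover}, $\mu$ is cartesian exactly when all these composites are multilinear.

(iii) We may assume that $f$ is the identity. By \eqref{eq:push} and Lemma~\ref{lem:analytic}(iii), each $\pi_d\phi$ is an equivalence. The two monads preserve geometric realizations, so their algebras have these colimits and $U$, $V$ preserve them. Hence $\Phi$ is an equivalence by (C).
\end{proof}

\section{Algebras for Dendroidal Spaces}\label{sec:alg}

\subsection{Trees}
We first recall the category $\bbO$ of Moerdijk and Weiss \cite{MW}.

Trees are finite, rooted and non-planar. A tree $S$ has a set of edges $E(S)$, which contains the root and the set of leaves $L(S)$. Each node $v$ has an output edge $\out(v)$ and a possibly empty set of input edges $\inn(v)$. The leaves are the edges that are not outputs. We write $\eta$ for the tree with one edge and no nodes, and $C_K$ for the corolla with set of leaves $K$.

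A \emph{subtree} is either a single edge, or a nonempty connected set of nodes together with all incident edges. It is determined by its root and its set of leaves. Let $\Sub(S)$ be the poset of subtrees. Let $\el(S)\subseteq\Sub(S)$ consist of the single edges and the corollas $C_v$ around the nodes.

\begin{defn}
A morphism $f\colon R\to S$ in $\bbO$ is a map $E(R)\to E(S)$ such that, for each node $v$ of $R$, the set $\inn(v)$ is mapped bijectively to the leaves of a subtree of $S$ with root $f(\out(v))$.
\end{defn}

Grafting these subtrees together gives a subtree $\im f$, the smallest one through which $f$ factors. The morphism $R\to\im f$ is \emph{active}, meaning that it preserves the root and restricts to a bijection on leaves. Every tree $S$ receives an active morphism from the corolla $C_{L(S)}$.

\begin{notation}
Let $X\in\cP(\bbO)$. For $x\in X(S)$ we write $x|R$ for its restriction to a subtree, and $x_e\in X(\eta)$ for its restriction to an edge. For $c\colon K\to X(\eta)$ and $d\in X(\eta)$, we write $X(c;d)$ for the fibre of $X(C_K)\to X(\eta)^K\times X(\eta)$ at $(c,d)$. If $f$ is a map from $E(S)$ to a space and $v$ is a node, we abbreviate the pair $(f|_{\inn(v)};f(\out(v)))$ to $f[v]$. We identify trees with their representable presheaves.
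\end{notation}

\begin{defn}
A presheaf $X$ is \emph{Segal} if $X(S)\to\lim_{R\in\el(S)^{\op}}X(R)$ is an equivalence for all $S$. Equivalently, the fibre of $X(S)$ over each $f\in X(\eta)^{E(S)}$ maps by an equivalence to $\prod_vX(f[v])$. These are the dendroidal Segal spaces of \cite{CM}, and they span the full subcategory $\PSeg(\bbO)$.
\end{defn}

Representable presheaves are Segal, by the definition of the morphisms in $\bbO$.

\subsection{Algebras}
In this subsection we define algebras for an arbitrary presheaf, and describe them when the presheaf is a tree.

\begin{defn}
For $Y\to X$ in $\cP(\bbO)$ and $x\in X(S)$, let $Y(x)$ be the fibre of $Y(S)\to X(S)$ at $x$. We call $Y$ an \emph{$X$-algebra} if restriction to the leaves
\begin{equation}\label{eq:alg}
Y(x)\to\prod_{l\in L(S)}Y(x_l)
\end{equation}
is an equivalence for all $S$ and $x$. The algebras span a full subcategory $\Alg(X)\subseteq\cP(\bbO)_{/X}$, and evaluation at $\eta$ gives a functor
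\[ U_X\colon\Alg(X)\to\cS^{X(\eta)}. \]
\end{defn}

Pullback of presheaves preserves algebras and commutes with evaluation at $\eta$. Hence $X\mapsto U_X$ is a functor $\cP(\bbO)\to\Conc$. We write $U_h$ for its value on a morphism $h$.

\begin{lemma}\label{lem:colim}
The functor $X\mapsto U_X$ preserves colimits.
\end{lemma}

\begin{proof}
Let $X\simeq\colim X_i$. Then $X(\eta)\simeq\colim X_i(\eta)$ and $\cS^{X(\eta)}\simeq\lim\cS^{X_i(\eta)}$, so it suffices to show $\Alg(X)\simeq\lim\Alg(X_i)$. By (A) we have $\cP(\bbO)_{/X}\simeq\lim\cP(\bbO)_{/X_i}$. Every point of $X(S)$ lifts to some $X_i(S)$, so an object over $X$ is an algebra if and only if all its pullbacks to the $X_i$ are.
\end{proof}

\begin{construction}\label{constr:theta}
Let $x\in X(S)$, and let $r$ be the root of $S$. The maps
\[ \prod_{l\in L(S)}Y(x_l)\xleftarrow{\ \sim\ }Y(x)\longrightarrow Y(x_r) \]
are natural in the algebra $Y$, and so define a natural operation $\theta_x$ of $U_X$. The following properties come directly from the functoriality of $Y$.
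\begin{enumerate}[(a)]
\item $(U_h)_*\theta_x\simeq\theta_{h(x)}$ for any $h\colon X\to X'$.
\item If $u\colon R\to S$ is active, then $\theta_{u^*x}\simeq\theta_x$.
\item If $S=\eta$, then $\theta_x$ is an identity. Otherwise let $v$ be the node with output $r$, and let $S_k$ be the largest subtree with root $k\in\inn(v)$. Then
\[ \theta_x\simeq\theta_{x|C_v}\circ\prod_k\theta_{x|S_k}. \]
\end{enumerate}
For (c), note that restriction to $r$ factors through $C_v$, while restriction to $k$ factors through both $C_v$ and $S_k$. When $X$ is a tree and $v$ is one of its nodes, we write $\theta_v$ for the operation given by the inclusion of $C_v$.
\end{construction}

For a tree $S$, let $\alg(S)$ be the $\infty$-category of objects $A\in\cS^{E(S)}$ equipped with a map $m_v\colon\prod_{e\in\inn(v)}A(e)\to A(\out(v))$ for each node $v$. Formally, it is the pullback of $\prod_v\Fun(\Delta^1,\cS)\to\prod_v(\cS\times\cS)$ to $\cS^{E(S)}$.

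\begin{lemma}\label{lem:tree}
The operations $\theta_v$ define an equivalence $\Alg(S)\simeq\alg(S)$ over $\cS^{E(S)}$. Consequently, if $V\in\Conc$ has colours $J$, then $g\mapsto(g_*\theta_v)_v$ identifies the fibre of $\Map_{\Conc}(U_S,V)$ over $f\in J^{E(S)}$ with $\prod_v\Op_V(f[v])$.
\end{lemma}

\begin{proof}
Regard algebras as presheaves on $\bbO_{/S}$. The full inclusion $\Sub(S)\to\bbO_{/S}$ has left adjoint $\im$. The unit maps are active, so every algebra inverts them by \eqref{eq:alg}. Restriction therefore identifies algebras with those presheaves $Y$ on $\Sub(S)$ for which $Y(R)\to\prod_{l\in L(R)}Y(l)$ is always an equivalence.

A presheaf $A$ on $\el(S)$ consists of spaces $A(e)$ and spans
\[ \prod_{e\in\inn(v)}A(e)\longleftarrow A(C_v)\longrightarrow A(\out(v)). \]
So $\alg(S)$ is the full subcategory of $\cP(\el(S))$ where the left legs are invertible. For such an $A$ and any subtree $R$, we claim that the projection
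\[ \lim_{\el(R)^{\op}}A\to\prod_{l\in L(R)}A(l) \]
is an equivalence. The limit is the space of points $a_e\in A(e)$, for $e\in E(R)$, together with a path from $a_{\out(v)}$ to $m_v((a_e)_{e\in\inn(v)})$ for each node $v$ of $R$. Working upwards from the root, we can forget the pairs consisting of $a_{\out(v)}$ and its path one at a time. Each step has contractible fibres, which proves the claim.

It follows that the right Kan extension of $A$ to $\Sub(S)$ is an algebra. By the 2-of-3 property it also follows that every algebra is the right Kan extension of its restriction to $\el(S)$. This proves the first statement. For the second, a lift of $f^*V$ to $\alg(S)$ is by definition a point of $\prod_v\Op_V(f[v])$.
\end{proof}

\subsection{Free Algebras}
We now come to the main calculation of the paper.

\begin{propn}\label{propn:free}
Let $X$ be Segal, and put $I=X(\eta)$. Then $U_X$ is monadic. Its monad $T_X$ is given by
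\[ \pi_dT_X\simeq\colim_{c\in\Fam(I),\ x\in X(c;d)}\pi_c, \]
where the coprojection at $(c,x)$ is $\theta_x^\flat$.
\end{propn}

The free algebra will be a left Kan extension along the inclusion $\lambda\colon\bbOl\to\bbO$ of the wide subcategory of morphisms that send leaves to leaves. Given a tree $S$ and finite sets $K=(K_l)_{l\in L(S)}$, let $S[K]$ be the tree obtained by grafting $C_{K_l}$ onto each leaf $l$. Its set of leaves is $\coprod_lK_l$.

\begin{lemma}\label{lem:graft}
The functor
\[ \iFin^{L(S)}\to(S\downarrow\lambda),\qquad K\mapsto(S\hookrightarrow S[K]), \]
is coinitial. Hence $(\lambda_!Z)(S)\simeq\colim_KZ(S[K])$ for every $Z\in\cP(\bbOl)$.
\end{lemma}

\begin{proof}
Fix $f\colon S\to R$. By \cite[Theorem 4.1.3.1]{HTT}, we must show that the groupoid of pairs consisting of $K$ and an extension of $f$ to a morphism $S[K]\to R$ in $\bbOl$ is contractible.

For an edge $e$ of $R$, exactly one subtree with root $e$ has all its leaves in $L(R)$, namely the largest one. Let $L_e$ be its set of leaves. (This may be empty, and it is $\{e\}$ if $e$ is a leaf.) An extension of $f$ is thus the same as a family of bijections $K_l\cong L_{f(l)}$. The groupoid of sets $K_l$ equipped with such bijections is contractible.
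\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:free}]
The morphisms $\eta\to R$ in $\bbOl$ are the leaves of $R$. So evaluation at $\eta$, as a functor $\cP(\bbOl)_{/\lambda^*X}\to\cS_{/I}$, has the right adjoint $A\mapsto Z_A$, where
\[ Z_A(R)=X(R)\times_{I^{L(R)}}A^{L(R)}. \]
This right adjoint is fully faithful, since $Z_A(\eta)\simeq A$. Condition \eqref{eq:alg} says that the unit $\lambda^*Y\to Z_{Y(\eta)}$ is an equivalence. For an algebra $Y$ we therefore have
\begin{equation}\label{eq:adj}
\Map_{/X}(\lambda_!Z_A,Y)\simeq\Map_{/\lambda^*X}(Z_A,\lambda^*Y)\simeq\Map_{/I}(A,U_XY).
\end{equation}

We claim that $\lambda_!Z_A$ is an algebra. By Lemma~\ref{lem:graft}, its value at $\eta$ is
\[ W:=\colim_{K\in\iFin}Z_A(C_K), \]
which maps to $I$ by the colour of the root. For general $S$, the Segal condition gives an equivalence
\[ Z_A(S[K])\simeq X(S)\times_{I^{L(S)}}\prod_{l\in L(S)}Z_A(C_{K_l}), \]
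natural in $K$. Taking the colimit over $K$ and using (A), we obtain
\[ (\lambda_!Z_A)(S)\simeq X(S)\times_{I^{L(S)}}W^{L(S)}. \]
The projection to the $l$th copy of $W$ is restriction to the leaf $l$. Indeed, the inclusion $C_{K_l}\to S[K]$ is a morphism in $(\eta\downarrow\lambda)$ from the root of $C_{K_l}$ to the edge $l$ of $S[K]$, and it is natural in $K$. This proves the claim.

By \eqref{eq:adj}, the functor $A\mapsto\lambda_!Z_A$ is left adjoint to $U_X$, and $T_XA\simeq W$. Passing to the fibre over $d$ gives the stated formula. The coprojection $Z_A(C_K)\to W$ is the composite
\[ Z_A(C_K)\to(\lambda_!Z_A)(C_K)\to(\lambda_!Z_A)(\eta) \]
of the unit of $\lambda_!\dashv\lambda^*$ and restriction to the root. Over $x\in X(c;d)$ the first map is $\pi_c\nu$, because the unit commutes with restriction to the leaves. The second map is $\theta_x$. So the coprojection is $\theta_x^\flat$.

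Finally, $U_X$ is conservative by \eqref{eq:alg}. Colimits over $X$ are computed on the fibres $Y(x)$, and sifted colimits commute with finite products. So algebras are closed under sifted colimits, and $U_X$ preserves these. By (C), it is monadic.
\end{proof}

\begin{cor}\label{cor:UX}
Let $X$ be Segal.
\begin{enumerate}[(i)]
\item The map $x\mapsto\theta_x$ is an equivalence $X(c;d)\simeq\Mul_{U_X}(c;d)$.
\item A morphism $g\colon U_X\to V$ to a monadic functor is cartesian if and only if $g_*\theta_x$ is multilinear for all trees $S$ and all $x\in X(S)$.
\item The functor $X\mapsto U_X$ restricts to a functor $\PSeg(\bbO)\to\AnMnd$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{propn:free} and Lemma~\ref{lem:analytic}, the functor $T_X$ is analytic and (i) holds. Every tree receives an active morphism from a corolla. So by \ref{constr:theta}(b), the multilinear operations are exactly the $\theta_x$, for $x$ of arbitrary shape. Now (ii) is Proposition~\ref{propn:dictionary}(i).

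By \ref{constr:theta}(c), the identities are multilinear. The Segal condition lets us graft composable corollas of $X$ into a single element, so \ref{constr:theta}(c) also shows that multilinear operations are closed under composition. Hence $U_X\in\AnMnd$ by Proposition~\ref{propn:dictionary}(ii). For a morphism $h$ of Segal presheaves, $U_h$ is cartesian by (ii) and \ref{constr:theta}(a).
\end{proof}

\section{The Comparison}\label{sec:comp}

\subsection{The Nerve of an Analytic Monad}
Since trees are Segal, we have a functor $\bbO\to\AnMnd$, $S\mapsto U_S$. In this subsection we compute its nerve
\[ N\colon\AnMnd\to\cP(\bbO),\qquad(NV)(S)=\Map_{\AnMnd}(U_S,V). \]

\begin{propn}\label{propn:nerve}
Let $V\in\AnMnd$ have colours $J$.
\begin{enumerate}[(i)]
\item The map $g\mapsto(g_*\theta_v)_v$ identifies the fibre of $(NV)(S)$ over $f\in J^{E(S)}$ with $\prod_v\Mul_V(f[v])$.
\item $NV$ is Segal, with $(NV)(\eta)\simeq J$ and $(NV)(c;d)\simeq\Mul_V(c;d)$, naturally in $V$.
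\item The functor $N$ is conservative.
\end{enumerate}
\end{propn}

\begin{proof}
By \ref{constr:theta}(b) and (c), every operation $\theta_x$ of $U_S$ is an iterated composite of identities and operations $\theta_v$. By Corollary~\ref{cor:UX}(ii), and Proposition~\ref{propn:dictionary}(ii) applied to $V$, a morphism $g\colon U_S\to V$ is therefore cartesian if and only if each $g_*\theta_v$ is multilinear. So (i) follows from Lemma~\ref{lem:tree}.

By \ref{constr:theta}(a), the identification in (i) is compatible with restriction to edges and nodes, which gives (ii). Then (iii) follows from Proposition~\ref{propn:dictionary}(iii).
\end{proof}

To compare with the nerve of \cite{GHK}, we check that $U_S$ is the free monad on $S$. Following \cite{Kock}, that paper regards a tree as the endofunctor $P_S$ of $\cS^{E(S)}$ given by
\[ (P_SA)(\out(v))=\prod_{e\in\inn(v)}A(e),\qquad(P_SA)(l)=\emptyset\quad\text{for }l\in L(S). \]
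A morphism $P\to Q$ in the $\infty$-category $\AnEnd$ of analytic endofunctors is a map of colours $f$ with a cartesian transformation $Pf^*\to f^*Q$.

\begin{cor}\label{cor:freetree}
The transformation $P_S\to T_S$ with components $\theta_v^\flat$ exhibits $U_S$ as the free analytic monad on $P_S$. For a subtree $R\subseteq S$, the morphism $U_R\to U_S$ is the one induced by $P_R\to P_S$.
\end{cor}

\begin{proof}
Let $V\in\AnMnd$ have monad $T'$. The fibre of $\Map_{\AnEnd}(P_S,T')$ over a map of colours $f$ is
\[ \Cart(P_Sf^*,f^*T')\simeq\prod_v\Mul_V(f[v]). \]
By \eqref{eq:push}, restriction along $P_S\to T_S$ is given on this fibre by the equivalence of Proposition~\ref{propn:nerve}(i). This is the required universal property. The second statement holds because $U_R\to U_S$ is the inclusion on colours and takes $\theta_v$ to $\theta_v$.
\end{proof}

\subsection{The Equivalence}
We can now prove the theorem of the introduction, with an explicit inverse to the nerve.

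\begin{thm}\label{thm:main}
The functors $X\mapsto U_X$ and $N$ are inverse equivalences
\[ \PSeg(\bbO)\simeq\AnMnd. \]
The first identifies $\bbO$, with its subtree inclusions, with the full subcategory of free monads on trees. Hence $N$ is the restricted Yoneda embedding for this subcategory, and it is fully faithful with essential image $\PSeg(\bbO)$.
\end{thm}

\begin{proof}
Let $X$ be Segal and let $V\in\AnMnd$. Writing $X$ as the colimit of the trees over it, we get from Lemma~\ref{lem:colim} an equivalence
\[ \Map_{\Conc}(U_X,V)\simeq\lim_{x\colon S\to X}\Map_{\Conc}(U_S,V),\qquad g\mapsto(g\circ U_x)_x. \]
If $g$ is cartesian, then so is each $g\circ U_x$. The converse follows from Corollary~\ref{cor:UX}(ii), since $g_*\theta_x\simeq(g\circ U_x)_*\theta_{\mathrm{id}_S}$. The cartesian morphisms form unions of components, so the equivalence restricts to
\[ \Map_{\AnMnd}(U_X,V)\simeq\lim_{x\colon S\to X}(NV)(S)\simeq\Map(X,NV). \]
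Thus $X\mapsto U_X$ is left adjoint to $N\colon\AnMnd\to\PSeg(\bbO)$, and the unit $X\to NU_X$ sends $x$ to $U_x$.

Under the identifications of Proposition~\ref{propn:nerve}(ii), the unit is the identity on colours. On corollas it is the map
\[ X(c;d)\to\Mul_{U_X}(c;d),\qquad x\mapsto\theta_x, \]
which is an equivalence by Corollary~\ref{cor:UX}(i). Both presheaves are Segal, so the unit is an equivalence. By a triangle identity, $N$ inverts the counit. Since $N$ is conservative, the counit is an equivalence as well.

In particular $S\mapsto U_S$ is fully faithful, and Corollary~\ref{cor:freetree} gives the remaining assertions.
\end{proof}

\begin{remark}
The counit provides a little more than the statement we set out to prove. It identifies the algebras for any analytic monad $V$ with $\Alg(NV)$, the dendroidal left fibrations over its nerve, compatibly with the forgetful functors.
\end{remark}

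\end{document}
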